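\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\bR{\mathbb{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\frD{\mathfrak{D}}
\newcommand\loc{\mathrm{loc}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[It\^o-Wentzell formula and stochastic flows]
{On the It\^o-Wentzell formula for distribution-valued processes
and flows of minimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
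We extend Krylov's It\^o-Wentzell formula for distribution-valued
processes from random translations to stochastic flows. For the formula
in $W^{-n}_{p}$ the coefficients of the flow need only $n$ bounded
derivatives, which is optimal on the H\"older scale. In particular,
$L_p$-valued densities can be transported by flows with Lipschitz
coefficients. As an application we obtain a nonrandom H\"older exponent
for parabolic equations with transport noise.
\end{abstract}

\maketitle

\section{Introduction and main results}

We work on a complete probability space $(\Omega,\cF,P)$. It carries a
filtration $\{\cF_t\}$, whose members contain all null sets, and a
sequence $w^1_t,w^2_t,\dots$ of independent Wiener processes relative to
this filtration. The predictable $\sigma$-field is $\cP$, and $\tau$ is a
stopping time. We write $\cD$ for the distributions on $\bR^d$,
$C_0^\infty=C_0^\infty(\bR^d)$, $B_R=\{|x|<R\}$,
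$D_i=\partial/\partial x^i$, $D_{ij}=D_iD_j$, and $|\phi|_l$ for the
$C^l$-norm. Repeated indices are summed, and $|\cdot|$ also denotes the
norm of $\ell_2$.

Following \cite{Kr}, we write $u\in\frD$ if $u$ is a $\cD$-valued process
and $(u_t,\phi)$ is predictable for each $\phi\in C_0^\infty$. The
analogous class of $\ell_2$-valued distributions is $\frD(\ell_2)$.

\begin{definition}\label{def}
For $u,f\in\frD$ and $g\in\frD(\ell_2)$, the equation
\begin{equation}\label{eq}
du_t=f_t\,dt+g^k_t\,dw^k_t,\quad t\le\tau,
\end{equation}
means that for each $\phi\in C_0^\infty$, almost surely for all $t$,
\begin{equation}\label{scalar}
\int_0^{t\wedge\tau}\big(|(f_s,\phi)|+|(g_s,\phi)|^2\big)\,ds<\infty,
\end{equation}
$$
(u_{t\wedge\tau},\phi)=(u_0,\phi)+\int_0^{t\wedge\tau}(f_s,\phi)\,ds
+\int_0^{t\wedge\tau}(g^k_s,\phi)\,dw^k_s .
$$
\end{definition}

Theorem 1.1 of Krylov \cite{Kr} gives the differential of $u_t(x+x_t)$
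for an It\^o process $x_t$. It assumes a version of \eqref{scalar} with a
supremum over translates of $\phi$ inside the integral. We show that this
supremum is unnecessary and, which is our main purpose, replace $x+x_t$
with a nonlinear and nonsmooth change of variables.

For integers $m\ge0$, let $W^m_p$ be the Sobolev space on $\bR^d$. For
$p\in[1,\infty)$, let $W^{-m}_p$ be the space of sums
$\sum_{|\alpha|\le m}D^\alpha h_\alpha$, $h_\alpha\in L_p$, with the
quotient norm. The norms are denoted by $\|\cdot\|_{\pm m,p}$, also for
$\ell_2$-valued objects. By Leibniz's rule, multiplication by a function
from $W^m_\infty$ extends from $C_0^\infty$ to a bounded operator in
$W^{-m}_p$. We write $h\in W^{-m}_{p,\loc}$ if $\chi h\in W^{-m}_p$ for
all $\chi\in C_0^\infty$, and we put $W^{-\infty}_{p,\loc}=\cD$. The space
$\cD$ has its weak topology.

Fix $n\in\{1,2,\dots,\infty\}$ and $\cP\otimes\cB(\bR^d)$-measurable
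functions $b^i_t(x)$, $\sigma^{ik}_t(x)$, $c_t(x)$, $\gamma^k_t(x)$,
continuous in $x$, where $i\le d$ and $k\ge1$.

\begin{assumption}\label{ass}
(a) For all $\omega$, $R$, and finite $m\le n$, the function
$$
K_t(m,R)=\|(b_t,c_t)\|_{W^m_\infty(B_R)}
+\|(\sigma_t,\gamma_t)\|^2_{W^m_\infty(B_R)}
$$
is finite and is integrable in $t$ over bounded intervals.

(b) There is an adapted field $(X_t(x),Y_t(x))$, continuous in $(t,x)$,
such that for each $x$
\begin{equation}\label{sde}
\begin{aligned}
dX_t&=b_t(X_t)\,dt+\sigma^k_t(X_t)\,dw^k_t,& X_0&=x,\\
dY_t&=c_t(X_t)\,dt+\gamma^k_t(X_t)\,dw^k_t,& Y_0&=0.
\end{aligned}
\end{equation}
\end{assumption}

Part (b) only excludes explosion. It follows from (a) if, for example,
$\|Db_t\|_{0,\infty}+\|D\sigma_t\|_{0,\infty}^2$ is integrable over bounded
intervals (Theorem 4.5.1 of \cite{Ku90}, with a localization for $Y$).
The change of variables is
$$
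\cT_th(x)=\rho_t(x)\,h(X_t(x)),\qquad \rho_t=e^{Y_t}\det DX_t .
$$
If $c=\gamma=0$, it transforms $h$ as a density. Another choice of
$c,\gamma$ will give the plain composition $h(X_t)$.

Omitting $t$, set
$$
a^{ij}=\tfrac12\sigma^{ik}\sigma^{jk},\qquad \nu^k=D_i\sigma^{ik},\qquad
\mu=D_ib^i-\tfrac12(D_i\sigma^{jk})D_j\sigma^{ik},
$$
$$
\bar b^i=b^i-\tfrac12\sigma^{jk}D_j\sigma^{ik},\qquad
\bar c=c-\tfrac12\sigma^{jk}D_j\gamma^k,
$$
\begin{equation}\label{ops}
M^kh=D_i(\sigma^{ik}h)+\gamma^kh,\qquad
Lh=\tfrac12M^kM^kh+D_i(\bar b^ih)+\bar ch .
\end{equation}
Thus $M^kg^k$ is defined for $\ell_2$-valued $g\in W^{-n}_{p,\loc}$, and
$Lu$ is defined for $u\in W^{1-n}_{p,\loc}$. On smooth functions $\eta$,
\begin{equation}\label{nondiv}
\begin{aligned}
M^k\eta&=\sigma^{ik}D_i\eta+(\nu^k+\gamma^k)\eta,\\
L\eta&=a^{ij}D_{ij}\eta+\big(b^i+\sigma^{ik}(\nu^k+\gamma^k)\big)D_i\eta
+\big(\mu+c+\tfrac12|\nu+\gamma|^2\big)\eta .
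\end{aligned}
\end{equation}
For smooth coefficients this follows from
$D_i\bar b^i=\mu-\frac12\sigma^{jk}D_j\nu^k$. It extends to locally
Lipschitz coefficients by mollifying them, since both sides then converge
in $\cD$. Finally, put
$$
F_t=f_t+L_tu_t+M^k_tg^k_t,\qquad G^k_t=g^k_t+M^k_tu_t .
$$
These processes, and their images under $\cT_t$, are set to zero wherever
they are undefined.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $p\in(1,\infty)$.

(i) Almost surely, for all $t$, we have $X_t\in W^1_{q,\loc}$ for every
$q<\infty$, and $\cT_t$ extends uniquely from $C_0^\infty$ to a continuous
linear map $W^{-n}_{p,\loc}\to\cD$.

(ii) Let \eqref{eq} hold. If $n=\infty$, assume nothing more. If
$n<\infty$, assume that almost surely $u_t\in W^{-n}_{p,\loc}$ for all
$t\le\tau$, $u_t\in W^{1-n}_{p,\loc}$ for almost all $t\le\tau$, and
\begin{equation}\label{hyp}
\int_0^{T\wedge\tau}\big(K_t(n,R)\|\chi u_t\|^2_{1-n,p}
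+\|\chi g_t\|^2_{-n,p}+\|\chi F_t\|_{-n,p}\big)\,dt<\infty
\end{equation}
for all $T,R<\infty$ and $\chi\in C_0^\infty$. Then $v_t=\cT_tu_t$
satisfies, in the sense of Definition \ref{def},
\begin{equation}\label{iw}
dv_t=\cT_tF_t\,dt+\cT_tG^k_t\,dw^k_t,\quad t\le\tau .
\end{equation}

(iii) If $c=-\mu$ and $\gamma=-\nu$, then almost surely $\rho_t=1$ (a.e.)
for all $t$. In this case \eqref{iw} reads
\begin{align*}
d\big(u_t(X_t)\big)={}&\big[f_t+a^{ij}_tD_{ij}u_t+b^i_tD_iu_t
+\sigma^{ik}_tD_ig^k_t\big](X_t)\,dt\\
&+\big[g^k_t+\sigma^{ik}_tD_iu_t\big](X_t)\,dw^k_t,
\end{align*}
where the differential operators are extended to distributions by
\eqref{ops}.
\end{theorem}

Krylov's theorem is the case in which $n=\infty$, $c=\gamma=0$, and
$b,\sigma$ are independent of $x$; Lemma \ref{order} shows that his
definition of \eqref{eq} is equivalent to ours. The choice in (iii) is
admissible if $b,\sigma$ satisfy Assumption \ref{ass} with $n+1$ in place
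of $n$. For incompressible flows ($\mu=\nu=0$) no extra derivative is
needed.

The case $n=1$ allows locally Lipschitz coefficients, $u\in L_{p}$, and
$g\in W^{-1}_p$. Condition \eqref{hyp} restricts the sum $F$ but not $f$
itself, which matters for degenerate equations. For instance, take
$b=c=\gamma=0$ and consider a conservation law with transport noise,
$$
du=\big(\tfrac12M^kM^ku+D_iH^i\big)\,dt-M^ku\,dw^k_t,
$$
where $u$ is bounded and $H$ is integrable in time with values in
$L_{p,\loc}$. Here $f$ is only known to lie in $W^{-2}_{p,\loc}$. But
$F=D_i(H^i+\bar b^iu)$ and $G=0$, so \eqref{iw} applies and contains no
stochastic integral.

The smoothness required for densities and for plain compositions cannot
be lowered on the H\"older scale, even for the purpose of defining
$\cT_tF_t$.

\begin{theorem}\label{sharp}
Let $n<\infty$, $p\in(1,\infty)$, and $\delta\in(0,1)$. Each of the
following classes contains nonrandom coefficients for which, almost
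surely, $h\mapsto h(X_1)$ has no continuous extension
$W^{-n}_{p,\loc}\to\cD$:

(a) $d=2$, $b=0$, $\sigma\in C^{n-1+\delta}$, and $X_t$ is a
volume-preserving homeomorphism;

(b) $d=1$, $\sigma=0$, and $b_t$ is bounded in $C^{n+\delta}$.
\end{theorem}

A smooth change of variables does not have to be a flow. It may even be
noninvertible and act between spaces of different dimensions.

\begin{theorem}\label{sub}
Let $U\subset\bR^{d_1}$ be open. For $x\in U$ let $X_t(x)$ be an adapted
$\bR^d$-valued process with
$$
dX_t(x)=\beta_t(x)\,dt+\theta^k_t(x)\,dw^k_t ,
$$
where $\beta,\theta$ are predictable and $X,\beta,\theta$ are smooth in
$x$. Assume that all $x$-derivatives of $X$ (including $X$ itself) are
continuous in $(t,x)$, that $DX_t(x)$ always has rank $d$, and that
$$
\int_0^T\big(\|\beta_t\|_{C^l(\Gamma)}+\|\theta_t\|^2_{C^l(\Gamma)}\big)\,dt
<\infty
$$
for all $T$, $l$, and compact $\Gamma\subset U$. If \eqref{eq} holds, then
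for $t\le\tau$, in the sense of distributions on $U$,
\begin{align*}
d\big(u_t(X_t)\big)={}&\big[f_t(X_t)
+\tfrac12\theta^{ik}_t\theta^{jk}_t(D_{ij}u_t)(X_t)
+\beta^i_t(D_iu_t)(X_t)\\
&\quad+\theta^{ik}_t(D_ig^k_t)(X_t)\big]\,dt
+\big[g^k_t(X_t)+\theta^{ik}_t(D_iu_t)(X_t)\big]\,dw^k_t .
\end{align*}
\end{theorem}

Our last result is an application of Theorem \ref{main} with $n=1$.
Functions on the torus $\mathbb T^d$ are regarded as periodic functions on
$\bR^d$.

\begin{theorem}\label{holder}
Let $A^{ij}_t(x)$ and $\sigma^{ik}_t(x)$ be
$\cP\otimes\cB(\mathbb T^d)$-measurable. Assume that, with constants
$\lambda,\delta\in(0,1)$ and $N_0$, for all values of the arguments
$$
|A|\le\lambda^{-1},\quad (A^{ij}-a^{ij})y^iy^j\ge\lambda|y|^2,\quad
\|\sigma_t\|_{C^{1+\delta}}+\|\nu_t\|_{1,\infty}\le N_0 .
$$
Let $u\in\frD$ have paths in
$C([0,T];L_2(\mathbb T^d))\cap L_2(0,T;W^1_2(\mathbb T^d))$, let
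$u_0\in C^\delta$ (a.s.), and let
$$
du_t=D_i(A^{ij}_tD_ju_t)\,dt-\sigma^{ik}_tD_iu_t\,dw^k_t,\quad t\le T .
$$
Then almost surely $u$ is H\"older continuous on $[0,T]\times\mathbb T^d$
with an exponent depending only on $d$, $\lambda$, and $\delta$.
\end{theorem}

The proof of Theorem \ref{main} has three ingredients: a product rule for
mollified distributions (Section \ref{sec.product}), a commutator estimate
(Section \ref{sec.comm}), and bounds for test functions carried by the flow
(Section \ref{sec.flow}). They are combined in Section \ref{sec.main}. The
other three theorems are proved in Sections \ref{sec.other} and
\ref{sec.holder}.

The closest earlier work known to us is that of Agresti, Sauerbrey, and
Veraar \cite[Subsection 2.3]{ASV}. They point out the restriction to
translations in \cite{Kr} and prove an It\^o-Wentzell formula for flows,
defining the composition by duality as we do. Their formula is designed
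for $u\in C_tL_2\cap L_2W^1_2$ and $f\in L_2W^{-1}_2$, and they use it
along flows of $C^2$-diffeomorphisms with $C^{2+\delta}$ coefficients.
Theorem \ref{main} with $n=1$ needs one derivative less of each of $u$,
$f$, and $g$. It requires Lipschitz coefficients for densities and for
incompressible flows, and $W^2_\infty$ coefficients for general
compositions. Larger $n$ cover distributions of every order. The H\"older
continuity in Theorem \ref{holder} is proved in \cite{ASV} for
$\sigma\in C^{3+\delta}$, with an exponent that depends on $\omega$, and
the existence of a nonrandom exponent is listed there as an open problem
even for smooth $\sigma$. Theorem \ref{holder} answers this question for
the equation above. It admits $\sigma\in W^2_\infty$ as well as divergence
free $\sigma\in C^{1+\delta}$. Its proof follows the strategy of
\cite{ASV}, with a different flow, which is restarted at short intervals.

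Other formulas for Sobolev fields, tailored to particular equations, are
Lemma 4.9 of \cite{Ge} and Lemma 4.6 of \cite{XXXY}. The action of smooth
flows on distributions, together with a generalized It\^o formula, goes
back to Kunita \cite{Ku94}. The smooth invertible case of our results
should be regarded as a variant of his formula under weak integrability
assumptions. Classically differentiable tensor fields are treated in
\cite{BT}. Translations of distributions by semimartingales are treated in
\cite{Us} and, with jumps, in \cite{FM}. We do not consider jumps.

Several of our tools are borrowed. Random test functions transported by a
smooth flow appear in \cite{BM}. Section \ref{sec.comm} extends
Friedrichs' lemma, whose use in transport theory is familiar from
\cite{DL}. Inverse flows are estimated by a change of variables in
\cite{LM}, where their equation is derived for $C^{2+\delta}$
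coefficients, and Sobolev solutions of transport equations are obtained
from smooth flows in \cite{FF}. Lemma \ref{order} adapts the Gaussian
averaging used to prove Minlos' theorem.

\section{A product rule for distribution-valued processes}
\label{sec.product}

In this section \eqref{eq} holds with $\tau=\infty$. The general case
reduces to this one by stopping $u$ and multiplying $f,g$ by
$I_{t\le\tau}$.

\begin{lemma}\label{order}
Let $\chi\in C_0^\infty$ and $T<\infty$. For almost every $\omega$ there is
an integer $m$ such that
$$
\sup_{t\le T}\|\chi u_t\|_{-m,2}
+\int_0^T\big(\|\chi f_t\|_{-m,2}+\|\chi g_t\|^2_{-m,2}\big)\,dt<\infty .
$$
\end{lemma}

\begin{proof}
Let $(h,r)$ be one of the pairs $(f,1)$, $(g,2)$, $(u,\infty)$. Write
$\|\cdot\|_r$ for the norm of $L_r(0,T)$, meaning the supremum over $[0,T]$
if $r=\infty$. Take an open cube containing $\supp\chi$. Let $\mathcal E$
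be the Fr\'echet space of smooth functions periodic with respect to this
cube, and let $e_j$, $j\in\mathbb Z^d$, be the real orthonormal
trigonometric system. For $\phi\in\mathcal E$ put
$$
Q(\phi)=\big\|\,|(h_\cdot,\chi\phi)|\,\big\|_r .
$$
This is finite (a.s.) for each $\phi$. For each $\omega$ it is subadditive,
homogeneous, and lower semicontinuous in $\phi$.

Fix $\delta>0$. The sets $\{\phi:P(Q(\phi)>i)\le\delta\}$, $i=1,2,\dots$,
cover $\mathcal E$ and are closed by Fatou's lemma. By Baire's theorem one
of them has an interior point. Hence there are $l$ and $N_1$ such that
\begin{equation}\label{baire}
P\big(Q(\phi)>N_1|\phi|_l\big)\le2\delta\qquad\forall\phi\in\mathcal E .
\end{equation}
Set $m=l+d+1$. On a second probability space $(\Omega',P')$ take
independent standard normal variables $z_j$, and define
$$
\Phi=\sum_{|j|\le J}(1+|j|)^{-m}z_je_j,\qquad
S_t^2=\sum_{|j|\le J}(1+|j|)^{-2m}|(h_t,\chi e_j)|^2 .
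$$
Then $S_t^2=E'|(h_t,\chi\Phi)|^2$ and $\|S\|_r<\infty$ (a.s.). Since
$E'|\Phi|_l$ is bounded in $J$, \eqref{baire} gives a constant $N_2$,
independent of $J$, with
\begin{equation}\label{upper}
(P\times P')\big(Q(\Phi)>N_2\big)\le3\delta .
\end{equation}

On the other hand, for almost every $\omega$,
\begin{equation}\label{lower}
P'\big(Q(\Phi)\ge\|S\|_r/3\big)\ge1/12 .
\end{equation}
For $r=\infty$ choose $t$ with $S_t\ge\|S\|_\infty/2$ and use that
$(h_t,\chi\Phi)$ is normal with variance $S_t^2$. For $r=1$ we have
$E'Q(\Phi)=\sqrt{2/\pi}\,\|S\|_1$ and, by Minkowski's inequality,
$E'Q(\Phi)^2\le\|S\|_1^2$. For $r=2$ we have likewise
$E'Q(\Phi)^2=\|S\|_2^2$ and $E'Q(\Phi)^4\le3\|S\|_2^4$. In the last two
cases the Paley-Zygmund inequality shows that
$Q(\Phi)^r\ge\frac12E'Q(\Phi)^r$ with $P'$-probability at least $1/12$,
which gives \eqref{lower}.

By \eqref{upper} and \eqref{lower}, $P(\|S\|_r>3N_2)\le36\delta$. As
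$J\to\infty$, $S_t$ increases to a periodic Sobolev norm of $\chi h_t$,
which is equivalent to $\|\chi h_t\|_{-m,2}$. Thus the term containing $h$
is finite with probability at least $1-36\delta$. It remains to note that
$\delta$ is arbitrary and that finiteness persists when $m$ increases.
\end{proof}

In particular, \eqref{scalar} implies the condition on suprema over
translates imposed in \cite{Kr}. Also, $(u_t,\phi(\cdot-x))$ is almost
surely continuous in $(t,x)$: it is continuous in $t$ for rational $x$ and
locally Lipschitz in $x$, uniformly on bounded time intervals.

We use the following case of the stochastic Fubini theorem
\cite[Lemma 2.6]{Kr}. Let $\Gamma$ be a bounded Borel set, let $V_t(x)$ be
almost surely continuous on $[0,T]\times\Gamma$, and suppose that for each
$x$
$$
V_t(x)=\int_0^tV'_s(x)\,ds+\int_0^tV''^{k}_s(x)\,dw^k_s .
$$
If $V',V''$ are $\cP\otimes\cB(\Gamma)$-measurable and
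$|V'_t(x)|+|V''_t(x)|^2$ has a majorant that is independent of $x$ and
integrable over $[0,T]$ (a.s.), then this identity can be integrated over
$\Gamma$ under the integral signs, almost surely for all $t\le T$.

Fix an even nonnegative $\zeta\in C_0^\infty(B_{1/2})$ with unit integral.
For $\eps\in(0,1)$ put $\zeta_\eps=\eps^{-d}\zeta(\cdot/\eps)$,
$h^\eps=h*\zeta_\eps$, and $h^{(\eps)}=h*\zeta_\eps*\zeta_\eps$.

\begin{lemma}\label{product}
Let $d\psi_t=\hat f_t\,dt+\hat g^k_t\,dw^k_t$ in the sense of Definition
\ref{def}, with $\psi,\hat f,\hat g$ supported in a fixed ball. Then
\begin{equation}\label{prod}
\begin{aligned}
d(\psi_t,u_t^{(\eps)})={}&\big[(\psi_t,f_t^{(\eps)})
+(\hat f_t,u_t^{(\eps)})+(\hat g^k_t,g_t^{k(\eps)})\big]\,dt\\
&+\big[(\psi_t,g_t^{k(\eps)})+(\hat g^k_t,u_t^{(\eps)})\big]\,dw^k_t .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For each $x$, the processes $u^\eps_t(x)$ and $\psi^\eps_t(x)$ are real
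It\^o processes, so
$$
d(\psi^\eps u^\eps)=(\psi^\eps f^\eps+\hat f^\eps u^\eps
+\hat g^{k\eps}g^{k\eps})\,dt
+(\psi^\eps g^{k\eps}+\hat g^{k\eps}u^\eps)\,dw^k_t .
$$
All terms vanish outside a fixed ball. Lemma \ref{order}, applied to $u$
and to $\psi$, provides the continuity and the majorants needed to
integrate in $x$. Since $\zeta$ is even,
$\int h_1^\eps h_2^\eps\,dx=(h_1,h_2^{(\eps)})$ whenever $h_1$ has compact
support. This gives \eqref{prod}.
\end{proof}

\section{A version of Friedrichs' lemma}\label{sec.comm}

Here $p\in[1,\infty)$ and nothing is random. For an operator $\Lambda$, in
particular for multiplication by a function, put
$$
[\Lambda]_\eps h=\Lambda h^{(\eps)}-(\Lambda h)^{(\eps)} .
$$
Either of $\kappa$ and $h$ below may be $\ell_2$-valued. If both are, their
product is the scalar product. Mollifiers are contractions converging
strongly to the identity in $W^{-m}_p$. Therefore, for $m\ge0$,
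$\kappa\in W^m_\infty$, and $h\in W^{-m}_p$,
\begin{equation}\label{trivial}
\|[\kappa]_\eps h\|_{-m,p}\le N\|\kappa\|_{m,\infty}\|h\|_{-m,p},\qquad
\lim_{\eps\downarrow0}\|[\kappa]_\eps h\|_{-m,p}=0 .
\end{equation}
The commutator is in fact better by one derivative.

\begin{lemma}\label{fried}
Let $m\ge0$, $\kappa\in W^{m\vee1}_\infty$, and $h\in W^{-m}_p$. Then
$$
\|[\kappa]_\eps h\|_{1-m,p}\le N\|\kappa\|_{m\vee1,\infty}\|h\|_{-m,p}
$$
with $N=N(d,m,p,\zeta)$, and the left-hand side tends to zero as
$\eps\downarrow0$.
\end{lemma}

\begin{proof}
For $m=0$ the estimate follows from \eqref{trivial}, Young's inequality,
and
$$
D_i[\kappa]_\eps h(x)=D_i\kappa(x)\,h^{(\eps)}(x)
+\int\big(\kappa(x)-\kappa(y)\big)h(y)\,
D_i(\zeta_\eps*\zeta_\eps)(x-y)\,dy .
$$
The convergence is clear for $h\in C_0^\infty$, because then
$\kappa h\in W^1_p$. It extends to all $h\in L_p$ by density.

For $m\ge1$ write $h=h_0+D_jh_j$, where the norms of $h_0,\dots,h_d$ in
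$W^{1-m}_p$ do not exceed $N\|h\|_{-m,p}$. Leibniz's rule gives
$$
[\kappa]_\eps h=[\kappa]_\eps h_0+D_j[\kappa]_\eps h_j
-[D_j\kappa]_\eps h_j .
$$
Apply the induction hypothesis to the first two terms, and \eqref{trivial}
with $m-1$ to the last one.
\end{proof}

\begin{corollary}\label{comm}
Let $1\le n<\infty$ and
$K:=\|(b,c)\|_{n,\infty}+\|(\sigma,\gamma)\|^2_{n,\infty}<\infty$. For
$u\in W^{1-n}_p$ and $\ell_2$-valued $g\in W^{-n}_p$,
$$
\|[L]_\eps u\|_{-n,p}\le NK\|u\|_{1-n,p},\qquad
\|[M^k]_\eps g^k\|_{-n,p}\le NK^{1/2}\|g\|_{-n,p},
$$
and both left-hand sides tend to zero as $\eps\downarrow0$.
\end{corollary}

\begin{proof}
We have $[M^k]_\eps=D_i[\sigma^{ik}]_\eps+[\gamma^k]_\eps$. By Lemma
\ref{fried}, for $m=n-1$ and $m=n$ these operators act from $W^{-m}_p$ to
$W^{-m}_p$ (from scalar to $\ell_2$-valued elements or conversely), have
norms at most $NK^{1/2}$, and tend to zero strongly. This proves the claim
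about $g$. Next,
$$
[L]_\eps u=\tfrac12M^k[M^k]_\eps u+\tfrac12[M^k]_\eps M^ku
+D_i[\bar b^i]_\eps u+[\bar c]_\eps u .
$$
The operator $M$ maps $W^{1-n}_p$ to $W^{-n}_p$ with norm at most
$NK^{1/2}$. So the first term is covered by the case $m=n-1$ and the second
by the case $m=n$. For the last two terms use \eqref{trivial} with $m=n-1$
and $\|(\bar b,\bar c)\|_{n-1,\infty}\le NK$.
\end{proof}

\section{Test functions transported by the flow}\label{sec.flow}

We rely on Theorems 4.5.1 and 4.6.5 of \cite{Ku90} in the following form
(see also \cite{ASV,LM} for the notation with infinitely many Wiener
processes). Suppose that the $W^1_\infty$-norm of the drift and the squared
$W^1_\infty$-norm of the diffusion coefficient of an It\^o equation are
integrable over $[0,T]$. Then its solutions have a version that is a
continuous flow of homeomorphisms. If the same holds for the
$C^{l+\delta}$-norms, $l\ge1$, $\delta>0$, then the flow consists of
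$C^l$-diffeomorphisms. Its derivatives up to order $l$ are then continuous
in $(t,x)$ and satisfy the formally differentiated equations. We apply this
to the flow $(x,y)\mapsto(X_t(x),y+Y_t(x))$ in $\bR^{d+1}$.

\begin{lemma}\label{flow}
Let Assumption \ref{ass} hold. Take $T,R<\infty$, $q\in[1,\infty)$, and a
finite $m$ with $1\le m\le n$. Then (a) and (b) hold almost surely.

(a) The maps $X_t$, $t\le T$, are injective on $B_R$, and
$$
\sup_{t\le T}\|(X_t,Y_t)\|_{W^1_q(B_R)}<\infty .
$$

(b) For $\phi\in C_0^\infty(B_R)$ define $\psi_t=\psi_t[\phi]$ by
$\psi_t(X_t(x))=e^{Y_t(x)}\phi(x)$ for $x\in B_R$, and $\psi_t=0$ outside
$X_t(B_R)$. Then $\psi$ is continuous on $[0,T]\times\bR^d$, and
\begin{equation}\label{dual}
(\psi_t,\eta)=\int\rho_t\,\eta(X_t)\,\phi\,dx,\qquad
t\le T,\ \eta\in C_0^\infty,
\end{equation}
\begin{equation}\label{psibound}
\sup_{t\le T}\|\psi_t\|_{m,q}\le\xi|\phi|_m,
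\end{equation}
where $\xi$ is a finite random variable independent of $\phi$.

Moreover, for each $\phi\in C_0^\infty(B_R)$ and $\eta\in C_0^\infty$,
\begin{equation}\label{adjoint}
d(\psi_t,\eta)=(\psi_t,L_t\eta)\,dt+(\psi_t,M^k_t\eta)\,dw^k_t,
\quad t\le T .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Localization.} For $R'>R$ and $N'>0$, let $\tau'$ be the
first time at which
$$
t=T,\quad\text{or}\quad\max_{|x|\le R}|X_t(x)|\ge R',\quad\text{or}\quad
\int_0^tK_s(m,R'+2)\,ds\ge N' .
$$
Choosing first $R'$ and then $N'$ large makes $P(\tau'=T)$ arbitrarily close
to one. Multiply $b,c,\sigma,\gamma$ by $I_{t\le\tau'}\chi$, where
$\chi\in C_0^\infty(B_{R'+2})$ equals one on $B_{R'+1}$. By uniqueness and
continuity this does not change $Z_t(x):=(X_t(x),Y_t(x))$ for $t\le\tau'$,
$|x|\le R$. So we may assume that the coefficients vanish outside a fixed
ball and that
$$
K_t:=\|(b_t,c_t)\|_{m,\infty}+\|(\sigma_t,\gamma_t)\|^2_{m,\infty}
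$$
has integral over $[0,T]$ bounded by a constant. Then the $X_t$ are
homeomorphisms of $\bR^d$. We may also assume that $q\ge2d$.

\emph{Step 2. Smooth approximations.} Mollify $b,c,\sigma,\gamma$ in $x$
with $\eps=2^{-j}$, and mark the resulting objects with the superscript
$j$. Mollification does not increase $K_t$. Below, the constants $N$ do not
depend on $j$ or $x$.

Let $V$ be a finite-dimensional It\^o process with nonrandom $V_0$. Suppose
that its drift is bounded by $NK_t(|V_t|+\Pi_t)$ and its diffusion
coefficient by $NK_t^{1/2}(|V_t|+\Pi_t)$, where $\Pi\ge0$ is continuous and
adapted. Then, for $r\ge2$,
\begin{equation}\label{gronwall}
E\sup_{t\le T}|V_t|^r\le N|V_0|^r+NE\sup_{t\le T}\Pi_t^r .
\end{equation}
To see this, stop $V$ to make it bounded, and split $[0,T]$ by stopping
times into a bounded number of intervals on which $\int K_t\,dt$ is small.
On each interval apply the Burkholder-Davis-Gundy inequality and absorb the
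term with $\sup|V|^r$ into the left-hand side.

Put $J^j=\det DX^j$. The equation for $DX^j$ and It\^o's formula give
\begin{equation}\label{liouville}
d\log J^j_t=\mu^j_t(X^j_t)\,dt+\nu^{j,k}_t(X^j_t)\,dw^k_t,
\qquad |\mu^j_t|+|\nu^j_t|^2\le NK_t .
\end{equation}
Thus \eqref{gronwall} applies with $\Pi=0$ to $1/J^j$, $e^{Y^j}$, and
$DZ^j$. It applies to $D^\alpha Z^j$, $2\le|\alpha|\le m$, with $\Pi$ a
polynomial in the norms of the derivatives of $X^j$ of orders
$1,\dots,|\alpha|-1$. It also applies to $Z^j-(x,0)$ with $\Pi=1$, and to
$Z^j-Z$ with $\Pi=2^{-j}$. Hence, for every $r<\infty$,
\begin{equation}\label{moments}
E\,\Theta_j(x)^r\le N,\qquad E\sup_{t\le T}|Z^j_t(x)-Z_t(x)|^r\le N2^{-jr},
\end{equation}
where
$$
\Theta_j(x)=1+\sup_{t\le T}\Big(|Z^j_t-(x,0)|+\frac1{J^j_t}+e^{Y^j_t}
+\sum_{1\le|\alpha|\le m}|D^\alpha Z^j_t|\Big).
$$

Differentiate $\psi^j_t(X^j_t)=e^{Y^j_t}\phi$ repeatedly, inverting
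$DX^j_t$ by Cramer's rule. For $|\alpha|\le m$ only derivatives of $Z^j$ of
order at most $m$ occur, and we get
$|(D^\alpha\psi^j_t)(X^j_t)|\le N|\phi|_m\Theta_j^{\,l}$ with $l=l(d,m)$.
After the change of variables $y=X^j_t(x)$ this yields
\begin{equation}\label{xij}
\sup_{t\le T}\|\psi^j_t\|_{m,q}\le\xi_j|\phi|_m,\qquad
\sup_{t\le T}\|Z^j_t\|_{W^1_q(B_R)}\le\xi_j,
\end{equation}
where $\xi_j^q=N\int_{B_R}\Theta_j^{\,lq+d}\,dx$. By \eqref{moments},
$\sup_jE\xi_j^q<\infty$.

The same change of variables proves \eqref{dual} for the approximations.
By \eqref{liouville}, \eqref{nondiv}, and It\^o's formula,
$$
d\big(\rho^j_t\eta(X^j_t)\big)=\rho^j_t\,(L^j_t\eta)(X^j_t)\,dt
+\rho^j_t\,(M^{j,k}_t\eta)(X^j_t)\,dw^k_t .
$$
Here $\rho^j$ is continuous in $(t,x)$, and
\begin{equation}\label{Lbound}
|L^j_t\eta|+|M^j_t\eta|^2\le N(\eta)K_t .
\end{equation}
Multiplying by $\phi$ and using the stochastic Fubini theorem, we obtain
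\eqref{adjoint} for the approximations.

\emph{Step 3. Passage to the limit.} The differences $Z^{j+1}_t-Z^j_t$
vanish outside a fixed ball. Estimates \eqref{moments} and the inequality
$\|h\|_{0,\infty}\le N\|h\|_{0,2d}^{1/2}\|h\|_{1,2d}^{1/2}$ give
$$
E\sup_{t\le T,\,x}|Z^{j+1}_t(x)-Z^j_t(x)|\le N2^{-j/2} .
$$
So almost surely $Z^j\to Z$ uniformly on $[0,T]\times\bR^d$. The map
$(t,x)\mapsto(t,X_t(x))$ is a continuous bijection of this set and is the
identity for large $|x|$, hence it is a homeomorphism. Therefore $\psi$ is
uniformly continuous. The identity
$$
(\psi^j_t-\psi_t)(X^j_t)=(e^{Y^j_t}-e^{Y_t})\phi
+\psi_t(X_t)-\psi_t(X^j_t)
$$
now shows that $\psi^j\to\psi$ uniformly, for all $\phi$ on the same event.

By Fatou's lemma $\xi:=\liminf\xi_j<\infty$ (a.s.). Weak compactness and
\eqref{xij} give (a) and \eqref{psibound}. Along a subsequence, which
depends only on $\omega$, we have $X^j_t\to X_t$ weakly in $W^1_q(B_R)$ for
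every $t$. Since $q>d$, this implies $J^j_t\to\det DX_t$ weakly in
$L_{q/d}(B_R)$ (see \cite[Section 8.2.4]{Ev}), and \eqref{dual} follows.

Finally, \eqref{nondiv} involves only the coefficients and their first
derivatives. Hence $L^j_t\eta\to L_t\eta$ and $|M^j_t\eta-M_t\eta|\to0$
almost everywhere in $x$, for every $\omega$ and $t$. By \eqref{Lbound} and
dominated convergence, almost surely
$$
\int_0^T\big(|(\psi^j_t,L^j_t\eta)-(\psi_t,L_t\eta)|
+|(\psi^j_t,M^j_t\eta)-(\psi_t,M_t\eta)|^2\big)\,dt\to0 .
$$
The limits are predictable, and the stochastic integrals converge uniformly
in probability. This proves \eqref{adjoint}.
\end{proof}

\section{Proof of Theorem \protect\ref{main}}\label{sec.main}

Put $q=p/(p-1)$. We discard a null set outside which (a) and (b) of Lemma
\ref{flow} hold for all values of the parameters.

\emph{Assertion (i).} The regularity of $X_t$ is part of Lemma \ref{flow}.
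The function $\psi_t[\phi]$ has compact support. It lies in $W^n_q$ if
$n<\infty$ and in $C_0^\infty$ if $n=\infty$. For $h\in W^{-n}_{p,\loc}$ set
\begin{equation}\label{Tdef}
(\cT_th,\phi)=(h,\psi_t[\phi])
=\lim_{\eps\downarrow0}(h^{(\eps)},\psi_t[\phi]).
\end{equation}
By \eqref{psibound} this defines a distribution, which depends continuously
on $h$. By \eqref{dual} it agrees with the original definition for
$h\in C_0^\infty$, and such $h$ are dense.

\emph{Assertion (ii).} The processes $F$ and $G$ are predictable, being
limits of the same expressions with mollified $u$ and $g$. By \eqref{Tdef},
so are the processes in \eqref{iw}. Fix $T$ and $\phi\in C_0^\infty(B_R)$,
write $\psi_t=\psi_t[\phi]$, and put
$$
\tau_R=T\wedge\inf\Big\{t:\max_{x\in\supp\phi}|X_t(x)|\ge R\Big\}.
$$
For each $\omega$ we have $\tau_R=T$ when $R$ is large. So we may assume
that $\tau\le\tau_R$. Then $\supp\psi_t\subset\bar B_R$ for $t\le\tau$.

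By \eqref{adjoint}, Lemma \ref{product} applies to $u_{t\wedge\tau}$ and
$\psi_{t\wedge\tau}$, with
$(\hat f_t,\eta)=I_{t\le\tau}(\psi_t,L_t\eta)$ and
$(\hat g^k_t,\eta)=I_{t\le\tau}(\psi_t,M^k_t\eta)$. For $t\le\tau$ it gives
\begin{equation}\label{approx}
(u^{(\eps)}_t,\psi_t)=(u_0^{(\eps)},\phi)
+\int_0^t(F_{\eps,s},\psi_s)\,ds
+\int_0^t(G^k_{\eps,s},\psi_s)\,dw^k_s,
\end{equation}
where $G^k_\eps=g^{k(\eps)}+M^ku^{(\eps)}$ and
$$
F_\eps=f^{(\eps)}+Lu^{(\eps)}+M^kg^{k(\eps)}
=F^{(\eps)}+[L]_\eps u+[M^k]_\eps g^k .
$$

Let $n<\infty$, and take $\chi\in C_0^\infty(B_{R+3})$ equal to one on
$B_{R+2}$. On $B_{R+1}$, neither $G_\eps$ nor the last expression for
$F_\eps$ changes if $u$, $g$, $F$, and $b,c,\sigma,\gamma$ are multiplied by
$\chi$. Write $K_t=K_t(n,R+3)$. Corollary \ref{comm} and the boundedness of
$M:W^{1-n}_p\to W^{-n}_p$ show that, almost surely for almost all
$t\le\tau$,
$$
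(F_{\eps,t},\psi_t)\to(F_t,\psi_t),\qquad |(G_{\eps,t}-G_t,\psi_t)|\to0,
$$
and that
\begin{align*}
|(F_{\eps,t},\psi_t)|&\le N\|\psi_t\|_{n,q}\big(\|\chi F_t\|_{-n,p}
+K_t\|\chi u_t\|_{1-n,p}+K_t^{1/2}\|\chi g_t\|_{-n,p}\big),\\
|(G_{\eps,t},\psi_t)|^2&\le N\|\psi_t\|^2_{n,q}\big(\|\chi g_t\|^2_{-n,p}
+K_t\|\chi u_t\|^2_{1-n,p}\big).
\end{align*}
The right-hand sides are integrable over $[0,\tau]$ by \eqref{psibound},
\eqref{hyp}, and the Cauchy-Schwarz inequality. Therefore $\cT F$ and
$\cT G$ satisfy \eqref{scalar}, and almost surely
\begin{equation}\label{conv}
\int_0^\tau\big(|(F_{\eps,t}-F_t,\psi_t)|
+|(G_{\eps,t}-G_t,\psi_t)|^2\big)\,dt\to0 .
\end{equation}

The argument leading to \eqref{conv} was carried out for a fixed $\omega$,
so it also covers $n=\infty$. Indeed, take $m=m(\omega)$ from Lemma
\ref{order} for a cutoff function equal to one on $B_{R+4}$. At this
$\omega$, \eqref{hyp} holds for our $\chi$ with $(m+2,2)$ in place of
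$(n,p)$, and \eqref{psibound} is available for every order.

By \eqref{conv}, the integrals in \eqref{approx} converge uniformly on
$[0,\tau]$ in probability, and hence almost surely along a sequence
$\eps\downarrow0$. By \eqref{Tdef}, almost surely
$(u_t^{(\eps)},\psi_t)\to(v_t,\phi)$ for all $t\le\tau$. This proves the
integral form of \eqref{iw} for all $t\le\tau$ simultaneously.

\emph{Assertion (iii).} Now \eqref{nondiv} becomes
$M^k\eta=\sigma^{ik}D_i\eta$ and $L\eta=a^{ij}D_{ij}\eta+b^iD_i\eta$. Take
$\eta=1$ on $B_{R+1}$ in \eqref{adjoint}. The right-hand side vanishes for
$t\le\tau_R$, so \eqref{dual} gives $\int\rho_t\phi\,dx=\int\phi\,dx$ for
these $t$. Let $R,T\to\infty$ and let $\phi$ run through a countable dense
set. We conclude that almost surely $\rho_t=1$ (a.e.) for all $t$. \qed

\begin{remark}
For $n<\infty$ the theorem also holds with $p=1$ if Assumption \ref{ass}(a)
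holds for the $C^{n+\delta}(B_R)$-norms with some $\delta>0$. The condition
$p>1$ was used only to have $q<\infty$ in \eqref{psibound}. Under the
stronger assumption the localized flow consists of $C^n$-diffeomorphisms
with jointly continuous derivatives, so \eqref{psibound} holds with $m=n$
and $q=\infty$ by the chain rule.
\end{remark}

\section{Proofs of Theorems \protect\ref{sharp} and \protect\ref{sub}}
\label{sec.other}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\psi$ be the density of the image of $\phi\,dx$ under $X_1$. If the
extension exists, then $|(\psi,D^\alpha\eta)|\le N\|\eta\|_{0,p}$ for
$|\alpha|\le n$ and $\eta\in C_0^\infty$. Hence $\psi\in W^n_q$ with
$q=p/(p-1)$. We show that this can fail.

(a) Take a periodic $\kappa\in C^{n-1+\delta}(\bR)$ whose derivative of
order $n-1$ is a nowhere differentiable Weierstrass function. Let
$\sigma^{11}(x)=\kappa(x^2)$, and let the other entries of $\sigma$ vanish.
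The unique solution is the volume-preserving shear
$X_t(x)=(x^1+\kappa(x^2)w^1_t,x^2)$. Take $\phi=\phi_1(x^1)\phi_2(x^2)$,
where $\phi_1$ is even with unit integral and $\phi_2=1$ on $(0,1)$. Then
$\psi(y)=\phi_1(y^1-\kappa(y^2)w^1_1)\phi_2(y^2)$, and
$$
\int y^1\psi(y)\,dy^1=w^1_1\kappa(y^2),\qquad y^2\in(0,1).
$$
As $w^1_1\ne0$ (a.s.), the inclusion $\psi\in W^n_q$ would give
$\kappa\in W^n_q(0,1)$, which is false.

(b) Take a periodic $\kappa\in C^{n+\delta}(\bR)$ with $|\kappa'|\le1/2$
and nowhere differentiable $n$th derivative. For $t\le1$ the map
$X_t(x)=x+t\kappa(x)$ is the flow of $b_t=\kappa\circ X_t^{-1}$, and $b_t$
is bounded in $C^{n+\delta}$. Put $b_t=0$ for $t>1$. If $\phi=1$ on
$(0,1)$, then $\psi=(X_1^{-1})'$ on $X_1((0,1))$. If $\psi\in W^n_q$, the
$n$th derivative of $X_1^{-1}$ is therefore differentiable at some point.
The formula for the derivatives of an inverse function then shows that the
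$n$th derivative of $X_1$ is differentiable at the corresponding point.
This contradicts the choice of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Fix $T$ and a compact $\Gamma\subset U$. For smooth $\phi$ supported in
$\Gamma$, let $P_t\phi$ be the image of the measure $\phi\,dx$ under $X_t$.
We use the classical integration by parts for such images. The matrix
$V_t=(DX_t)^*\big(DX_t(DX_t)^*\big)^{-1}$ satisfies
$(D_i\eta)(X_t)=V^{ri}_tD_r(\eta(X_t))$, whence
$$
D_iP_t\phi=P_t\big(D_r(V^{ri}_t\phi)\big).
$$
All derivatives of $V$ are bounded on $[0,T]\times\Gamma$. Iterating, we
see that $D^\alpha P_t\phi$ is a measure of total variation at most
$\xi|\phi|_{|\alpha|}$, where $\xi$ denotes finite random constants
independent of $t\le T$ and $\phi$. By Fourier inversion,
$P_t\phi\in C_0^\infty$ and
\begin{equation}\label{push}
|P_t\phi|_l\le\xi|\phi|_{l+d+1},\qquad l=0,1,\dots
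\end{equation}
Taking scalar products with unit vectors extends \eqref{push} to
$\ell_2$-valued $\phi$. The composition of $h\in\cD$ with $X_t$ is, as
usual, given by $(h(X_t),\phi)=(h,P_t\phi)$; see \cite[Theorem 6.1.2]{Ho}.

Put $\psi_t=P_t\phi$. It\^o's formula for $\eta(X_t(x))$ and the stochastic
Fubini theorem give $d\psi_t=\hat f_t\,dt+\hat g^k_t\,dw^k_t$ with
$$
\hat f_t=\tfrac12D_{ij}P_t(\theta^{ik}_t\theta^{jk}_t\phi)
-D_iP_t(\beta^i_t\phi),\qquad \hat g^k_t=-D_iP_t(\theta^{ik}_t\phi).
$$
We may assume that $\tau\le T$ and that these functions are supported in a
fixed ball $\bar B_R$ for $t\le\tau$. To arrange this, restrict everything
to the event $\{\max_\Gamma|X_0|<R\}\in\cF_0$ and stop when
$\max_\Gamma|X_t|$ reaches $R$. By \eqref{push}, for every $m$,
$$
\sup_{t\le\tau}\|\psi_t\|_{m,2}
+\int_0^\tau\big(\|\hat f_t\|_{m,2}+\|\hat g_t\|^2_{m,2}\big)\,dt<\infty .
$$
Together with Lemma \ref{order}, this shows that almost surely the drift in
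\eqref{prod} converges in $L_1(0,\tau)$, the diffusion coefficient converges
in $L_2(0,\tau;\ell_2)$, and $(\psi_t,u_t^{(\eps)})$ converges for all
$t\le\tau$. Hence \eqref{prod} holds without mollification. Substituting the
expressions for $\psi,\hat f,\hat g$ gives the asserted formula tested
against $\phi$.
\end{proof}

\section{Proof of Theorem \protect\ref{holder}}\label{sec.holder}

We choose the drift of the flow so that $\mu$ is independent of $x$. The
function $\kappa_t=\frac12(D_i\sigma^{jk}_t)D_j\sigma^{ik}_t$ is bounded in
$C^\delta(\mathbb T^d)$. Let $\bar\kappa_t$ be its mean, and put
$$
b_t=D\Delta^{-1}(\kappa_t-\bar\kappa_t),\qquad c_t=\bar\kappa_t,\qquad
\gamma_t=-\nu_t .
$$
By Schauder's estimate $b_t$ is bounded in $C^{1+\delta}$. Since
$\mu_t=-\bar\kappa_t$, we are in the situation of Theorem \ref{main}(iii)
with $n=1$ and $p=2$. We have $g^k=-M^ku$, so $G=0$. Moreover,
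$D_i\bar b^i=-\bar c$ and
$\frac12M^kM^ku=D_i(a^{ij}D_ju)-\frac12\nu^k\sigma^{jk}D_ju$. Therefore
$$
F=D_i\big((A^{ij}-a^{ij})D_ju\big)+e^jD_ju,\qquad
e^j:=\bar b^j+\tfrac12\nu^k\sigma^{jk}.
$$
The function $e$ is bounded, and \eqref{hyp} holds.

For rational $s\in[0,T)$, let $(X^s,Y^s)$ solve \eqref{sde} with initial
time $s$. By the results quoted in Section \ref{sec.flow}, the $X^s_t$ are
$C^1$-diffeomorphisms, $DX^s_t(x)$ is periodic in $x$ and continuous in
$(t,x)$, and $X^s_t=X^0_t\circ(X^0_s)^{-1}$. Thus for almost every $\omega$
there is $r>0$ such that, in the operator norm,
\begin{equation}\label{near}
|DX^s_t(x)-I|\le1/2
\end{equation}
for all $x$, all rational $s$, and $t\in I_s:=[s,(s+r)\wedge T]$.

Fix $s$ and drop it from the notation. Apply Theorem \ref{main} with
initial time $s$ to $v_t=u_t(X_t)$. With $H=(DX)^{-1}$ we have
$\det DX=e^{-Y}$ and
$$
(Du)(X)=H^*Dv,\qquad (D\psi)(X)=e^YH^*(D\phi+\phi DY).
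$$
Changing variables in $(F_t,\psi_t)$ and letting $\phi$ run through a
countable dense set, we find that almost surely $v$ is a weak solution of
\begin{equation}\label{pde}
\partial_tv=D_i(\hat A^{ij}D_jv)+\hat e^jD_jv,
\end{equation}
where
$$
\hat A=H\,(A-a)(X)\,H^*,\qquad \hat e=He(X)-\hat A^*DY .
$$
It belongs to $C_tL_2\cap L_2W^1_2$. By Lemma \ref{flow}(a),
$\hat e\in L_{d+3}((s,T)\times\mathbb T^d)$. By \eqref{near}, on $I_s$ the
upper bound and the ellipticity constant of $\hat A$ depend only on $d$ and
$\lambda$.

The De Giorgi-Nash-Moser theorem
\cite[Chapter III, Theorems 8.1 and 10.1]{LSU} says that such a solution is
locally H\"older continuous for $t\in I_s\setminus\{s\}$, and H\"older
continuous up to $t=s$ if $v_s\in C^\delta$. The exponent $\alpha$ depends
only on $d$, $\delta$, and the bounds for $\hat A$. It does not depend on
the size of $\hat e$, because a parabolic dilation of a small cylinder makes
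the $L_{d+3}$-norm of $\hat e$ less than one.

By Kolmogorov's criterion, $X$ is almost surely H\"older continuous in $t$
with exponent $1/3$, uniformly in $x$. By \eqref{near}, for $t,t'\in I_s$,
$$
|X_t^{-1}(y)-X_{t'}^{-1}(y')|\le2|y-y'|+2\sup_x|X_t(x)-X_{t'}(x)| .
$$
Hence $u_t=v_t(X_t^{-1})$ is locally H\"older continuous with exponent
$\alpha/3$ on $(I_s\setminus\{s\})\times\mathbb T^d$ for every rational
$s$, and on all of $I_0\times\mathbb T^d$. The relative interiors of these
sets cover the compact set $[0,T]\times\mathbb T^d$. Since
$\alpha=\alpha(d,\lambda,\delta)$, the assertion follows. \qed

\end{document}
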